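\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{INFLATION OF DISTRIBUTED SOURCES WITHOUT SYMMETRY}\vspace{0.3in}

The equation of distributed sources is studied for initial data of any shape and sign, with and without diffusion. It is proved that, at zero or small diffusivity, every solution which contains a source tends to a uniformly expanding ball. In two dimensions all solutions are classified for every positive diffusivity: a solution either decays or tends to an expanding disk, and the latter happens exactly when its total intensity becomes positive. The expansion rate of a weak source is exponentially small, with an explicit exponent.\vspace{0.3in}

Novikov$^{[1]}$ introduced a model in which the divergence of a potential flow is carried by the flow itself. He solved it in one dimension and for axial or spherical symmetry, expected general two-dimensional (2D) solutions to be chaotic, and left diffusion for later study. The initial value problem has since been solved globally in time (Refs. 2, 3). To our knowledge, the behavior at large times without symmetry is known only for a uniform patch without diffusion. A change of time turns such a patch into a solution of the repulsive aggregation equation, for which Bertozzi, Laurent and L\'eger$^{[4]}$ proved convergence to a ball. This reduction fails for nonuniform intensity and for diffusion. Results on aggregation with diffusion (see Ref. 5) concern equations which conserve the total intensity, and the present one does not. In this letter we remove the assumptions of symmetry, uniformity and sign, and we include diffusion.

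In dimension $s\geq 2$ the intensity $\alpha=\operatorname{div}v$ obeys
\begin{equation}
\frac{\partial\alpha}{\partial t}+v\cdot\nabla\alpha=\nu\Delta\alpha,\qquad
v(t,x)=\int\frac{x-z}{\omega|x-z|^s}\,\alpha(t,z)\,dz \tag{1}
\end{equation}
Here $\omega$ is the area of the unit sphere and $\nu\geq0$ is the diffusivity. The initial intensity $\alpha_0$ is H\"older continuous, compactly supported and not identically zero. On finite time intervals $\alpha$ stays integrable and H\"older continuous, so $v$ is bounded and Lipschitz. For $\nu>0$ the solution is smooth at $t>0$ by parabolic regularity. We introduce the total intensity $m$, the injected volume $V$ and their ratio $y$:
\begin{equation}
m=\int\alpha\,dx,\qquad V=\int_0^t m\,d\tau,\qquad y=\frac mV,\qquad m'=\int\alpha^2dx \tag{2}
\end{equation}
A prime denotes the time derivative, and the last relation follows from (1) by integration by parts.

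We say that a solution \emph{inflates with rate} $H>0$ if $V>0$ at large times and, as $t\to\infty$,
\begin{equation}
y\to H,\qquad \|\alpha(t)-H\chi_t\|_1=o(V) \tag{3}
\end{equation}
Here $\|\cdot\|_p$ is the $L^p$ norm and $\chi_t$ is the indicator of the ball of volume $V(t)$ centered at the origin. Splitting the integral in (1) into near and far parts gives, for any intensity,
\begin{equation}
\|v\|_\infty\leq C\|\alpha\|_1^{1/s}\|\alpha\|_\infty^{1-1/s} \tag{4}
\end{equation}
So (3) implies the Hubble law $v=Hx/s+o(V^{1/s})$ uniformly in this ball, whose radius is $\exp[Ht/s+o(t)]$. This is the uniform spreading solution of Ref. 1. We will prove three statements.

(I) \emph{Let $s\geq2$ and $M=\max\alpha_0>0$. For $\nu=0$ the solution inflates with $H=M$. If, in addition, $\alpha_0\in C^2$ and its global maxima are nondegenerate, then $\|\alpha-M\chi_t\|_1/V$ is of exact order $1/t$. The solution also inflates for all sufficiently small $\nu>0$, and $H\to M$ as $\nu\to0$.}

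(II) \emph{Let $s=2$ and let $\nu>0$ be arbitrary. If $m(t)>0$ at some time, in particular if $m(0)\geq0$, then the solution inflates. Otherwise $\|\alpha(t)\|_\infty=o(1/t)$. For fixed $\alpha_0$ with $m(0)>0$,}
\begin{equation}
\log H=-\frac{8\pi\nu}{m(0)}+O(\log\nu),\qquad \nu\to\infty \tag{5}
\end{equation}

(III) \emph{For $s\geq3$ there is $c_s>0$ such that no solution with $\|\alpha_0\|_{s/2}\leq c_s\nu$ inflates.}

The main difficulty comes from diffusion. If $\alpha$ were supported in a set of volume $V$, the Cauchy--Schwarz inequality would give $m'\geq m^2/V$, that is, $y'\geq0$. With $\nu>0$, however, the flow may mix the source with the surrounding fluid and dilute it forever. We will show that the total dilution is finite.

Below, $C$ and $c$ are positive constants which may change from line to line. Fix $A$ with $|\alpha_0(x)|\leq Ae^{-|x|}$. Except in the proof of (5), the arguments for $\nu>0$ use this bound and not the compact support. The maximum principle gives $|\alpha|\leq A$ and $\alpha\leq\sup\alpha_0$. For convex $F$ with $F(0)=0$ we have
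\begin{equation}
\frac d{dt}\int F(\alpha)\,dx\leq\int\alpha F(\alpha)\,dx \tag{6}
\end{equation}
Taking $F=|\alpha|$ and $F=\max(-\alpha,0)$, we get $\|\alpha\|_1\leq Ce^{At}$ and $\|\alpha\|_1\leq m+C$, with $C=C(s,A)$. Let $X_t(a)$ be the trajectory of $v$ with Lagrangian label $a=X_0(a)$. Its Jacobian is $J_t(a)=\exp\int_0^t\alpha(\tau,X_\tau(a))\,d\tau$.

We begin with the shape of the source and show, for any $\nu\geq0$, that
\begin{equation}
y\to H>0\quad\text{and}\quad\int(\alpha-H)_+dx=o(V)\quad\text{imply inflation} \tag{7}
\end{equation}
The argument adapts the estimate of the radius of the support in Ref. 4. Let $R(t)$ solve
\[
R'=\nu+\sup_{|x|\geq R}\Big(v\cdot\frac x{|x|}\Big)_+,\qquad R(0)\geq1
\]
and let $U$ be the volume of the ball $B_R=\{|x|<R\}$. For $\nu=0$ we choose $B_{R(0)}$ to contain the support of $\alpha_0$; its image under $X_t$ then stays in the closure of $B_R$. For $\nu>0$ the function $Ae^{R-|x|}$ is a supersolution of (1) outside $B_R$, so
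\begin{equation}
|\alpha|\leq Ae^{R-|x|} \tag{8}
\end{equation}
In both cases the integral of $|\alpha|$ outside $B_R$ is $O(R^{s-1})$. Hence $m\leq CU$, and the hypotheses of (7) give $V=O(U)$ and $R\to\infty$.

Put $\beta=\min(\alpha,H)$ in $B_R$ and $\beta=0$ outside. Then $\|\alpha-\beta\|_1=o(U)$, so by (4) the velocity induced by $\alpha-\beta$ is $o(R)$. For $|z|<R\leq|x|$ we have $2(x-z)\cdot x\geq|x-z|^2$. Therefore the radial component of the kernel in (1) is at least $\lambda/(\omega|x|^{s-1})$, where $\lambda=2^{1-s}$. By Newton's theorem, its integral over $z\in B_R$ is $U/(\omega|x|^{s-1})$. Writing $\beta=H-(H-\beta)$ in $B_R$, we see that the radial velocity induced by $\beta$ is at most
\[
\frac1{\omega|x|^{s-1}}\Big[HU-\lambda\Big(HU-\int\beta\,dz\Big)\Big]
\]
Thus $U'\leq(1-\lambda)HU+\lambda m+o(U)$, and the ratio $u=U/V$ satisfies
\begin{equation}
u'\leq[(1-\lambda)H-y+o(1)]\,u+\lambda y \tag{9}
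\end{equation}
The bracket tends to $-\lambda H$, so $\limsup u\leq1$. On the other hand,
\[
0\leq\int_{B_R}(H-\beta)\,dx=HU-m+o(U)
\]
It follows that $u\to1$ and that this integral is $o(V)$. This proves (7).

For $\nu=0$ the intensity is a Lagrangian invariant and $J_t=e^{t\alpha_0}$. Hence $V=\int(e^{t\alpha_0}-1)\,da$ and $m=\int\alpha_0e^{t\alpha_0}da$. If $M>0$, then $y\to M$ and $\alpha\leq M$, so (7) applies with $H=M$. In this case $\beta=\alpha$ and $u\geq1$, and (9) holds at large times without the term $o(1)$:
\[
(u-1)'\leq[(1-\lambda)M-y](u-1)+(1-\lambda)(M-y)
\]
For nondegenerate maxima, Laplace's method gives $M-y\sim s/(2t)$, and therefore $u-1=O(1/t)$. Comparing $\alpha$ and $M\chi_t$ with the uniform intensity $M$ in $B_R$, we obtain
\[
M-y\leq\|\alpha-M\chi_t\|_1/V\leq M-y+2M(u-1)
\]
This proves the part of (I) with $\nu=0$. For pure sinks the same Lagrangian formula gives $\|\alpha\|_1=O(1/t)$, and the motion dies out.

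Now let $\nu>0$. Our basic estimate bounds the volume which the source can occupy. Let $s<p\leq s+1$, $L\geq1$ and $t\geq t_0$, where $t_0\geq3$ depends only on $s$ and $A$. Put
\[
N_p=\int_0^t\|\alpha(\tau)\|_p\,d\tau,\qquad b=4e^L\sqrt{s\nu t},\qquad \rho=16\log t+b\sqrt{8\log t}
\]
We claim that there is a set $E$, with complement $E^c$ and volume $|E|$, such that
\begin{equation}
|E|\leq V+C\rho^s+C(p-s)^{1-p}\Big(\frac{N_p}L\Big)^p,\qquad
\int_{E^c}|\alpha(t)|\,dx\leq t^{-3}\rho^s \tag{10}
\end{equation}
where $C$ depends only on $s$. The proof uses the idea of Crippa and De Lellis$^{[6]}$ of integrating a maximal function along trajectories. We take it in its one-sided form$^{[7]}$ and apply it to random trajectories (compare with Ref. 8).

Let $B$ be the ball of radius $|x-z|$ centered at $x$. At each of the points $\zeta=x,z$, the field $v$ differs from its mean over $B$ by at most $C\int_B|\nabla v(w)||w-\zeta|^{1-s}dw$. H\"older's inequality then gives, for all $x$ and $z$,
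\[
|v(\tau,x)-v(\tau,z)|\leq g(\tau,x)|x-z|,\qquad g^p=C(p-s)^{1-p}\mathcal M(|\nabla v|^p)
\]
where $\mathcal M$ is the Hardy--Littlewood maximal function. The weak maximal inequality and the Calder\'on--Zygmund bound $\|\nabla v\|_p\leq C\|\alpha\|_p$, which is uniform for $s\leq p\leq s+1$, yield$^{[9]}$
\begin{equation}
|\{x:g(\tau,x)>k\}|\leq C(p-s)^{1-p}k^{-p}\|\alpha(\tau)\|_p^p \tag{11}
\end{equation}
for every $k>0$. Put $\Lambda_\tau(a)=\int_0^\tau g(r,X_r(a))\,dr$. For $\tau\leq t$ consider the backward random trajectory
\[
Z_r=X_\tau(a)-\int_0^rv(\tau-\sigma,Z_\sigma)\,d\sigma+\sqrt{2\nu}\,W_r,\qquad 0\leq r\leq\tau
\]
where $W$ is a standard Brownian motion. By It\^o's formula, $\alpha(\tau-r,Z_r)$ is a martingale. The curve $X_{\tau-r}(a)$ solves the same equation without noise, so Gronwall's inequality applies to their difference. With angle brackets denoting expectation, we get
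\begin{equation}
\alpha(\tau,X_\tau(a))=\langle\alpha_0(Z_\tau)\rangle,\qquad
|Z_\tau-a|\leq e^{\Lambda_\tau(a)}\sqrt{2\nu}\,\max_{r\leq t}|W_r| \tag{12}
\end{equation}

Let $G_\tau$ be the set of labels with $|a|\geq\rho$ and $\Lambda_\tau(a)\leq L$. These sets decrease with $\tau$. The probability that $\max_{r\leq t}|W_r|\geq k$ is at most $2s\exp(-k^2/(2st))$. Separating the event $|Z_\tau-a|\geq|a|/2$ in (12), we find
\[
|\alpha(\tau,X_\tau(a))|\leq Ae^{-|a|/2}+2sAe^{-|a|^2/b^2},\qquad a\in G_\tau
\]
For $|a|\geq\rho$ the right side is at most $CAt^{-8}$, and its integral over these labels is at most $CAt^{-4}\rho^s$. Hence, if $t_0$ is large enough,
\begin{equation}
\tfrac12\leq J_\tau\leq2\ \text{ on }G_\tau,\qquad
\int_{X_\tau(G_\tau)}|\alpha(\tau)|\,dx\leq t^{-3}\rho^s \tag{13}
\end{equation}

Because $J_\tau\geq1/2$ on $G_\tau$, the function $g(\tau,X_\tau(a))\mathbf 1_{G_\tau}(a)$ of the label obeys (11) with a doubled constant. If $|a|\geq\rho$ and $a\notin G_t$, its integral over $0\leq\tau\leq t$ equals $L$. The weak $L^p$ quasinorm is equivalent to a norm within the factor $p/(p-1)\leq2$, so Minkowski's inequality can be applied to this integral. It gives
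\[
|G_t^c|\leq C\rho^s+C(p-s)^{1-p}(N_p/L)^p
\]
Take $E=X_t(G_t^c)$. The volume of a material region changes at a rate equal to the integral of $\alpha$ over it. Thus, by (13),
\[
|E|=|G_t^c|+\int_0^t\Big(m-\int_{X_\tau(G_t)}\alpha\,dx\Big)d\tau\leq|G_t^c|+V+t^{-2}\rho^s
\]
This completes the proof of (10).

Next we show that exponential growth, once it is established, persists and leads to inflation. Let $0<\nu\leq\nu_1$ and $t\geq t_0$, and suppose that
\begin{equation}
V(t_1)\geq1,\qquad y\geq h>0\ \text{ on }[t_1,t] \tag{14}
\end{equation}
In this paragraph the constants depend only on $s,A,\nu_1,h,t_1$. Take $p=s+1$ and $L=1+ht/(2s)$ in (10). Since $V\geq e^{h(t-t_1)}$, we have $\rho^s\leq CVt^{-3}$. On $[t_1,t]$ we have $\|\alpha\|_1\leq Cm$ and $m\geq hV$, so
\[
N_p\leq C+C\int_{t_1}^tm^{1/p}d\tau\leq C+C\int_{t_1}^tV^{1/p-1}V'\,d\tau\leq CV^{1/p}
\]
Therefore $|E|\leq V(1+Ct^{-3})$ and $\int_{E^c}|\alpha|\,dx\leq CVt^{-3}$. In particular, $y\leq C$. Expanding the square below and using $y'=m'/V-y^2$, we obtain
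\begin{equation}
0\leq\frac1V\int_E(\alpha-y)^2dx\leq y'+Ct^{-3} \tag{15}
\end{equation}

Suppose now that (14) holds for all $t\geq t_1$. By (15), $y$ has a limit $H\geq h$, and the right side of (15) is integrable in time. The quantity $q=V^{-1}\int(\alpha-H)_+dx$ satisfies
\[
q\leq C(y'+Ct^{-3})^{1/2}+C|y-H|+Ct^{-3}
\]
so its average over $[t-1,t]$ tends to zero. Inequality (6) with $F=(\alpha-H)_+$ gives $q(t)\leq e^Aq(\tau)$ for $\tau$ in this interval. Hence $q\to0$. By (7), \emph{a solution which satisfies (14) for all $t\geq t_1$ inflates, and $H\geq h$.}

We can now treat small diffusivity. On a fixed time interval, and for $\nu\leq1$, the quantities $\|v\|_\infty$, $R$, $N_{s+1}$ and $J^{\pm1}$ are uniformly bounded. By (8), $|\alpha(\tau,X_\tau(a))|\leq Ce^{-|a|}$. By (11) and Minkowski's inequality, the labels with $\Lambda>L$ have volume at most $CL^{-s-1}$. On the remaining labels, (12) and the uniform continuity of $\alpha_0$ show that $\alpha(\tau,X_\tau(a))-\alpha_0(a)$ tends uniformly to zero as $\nu\to0$. Since $L$ is arbitrary,
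\[
m(t)=\int\alpha(t,X_t(a))J_t(a)\,da\to\int\alpha_0e^{t\alpha_0}da
\]
uniformly on the interval.

Take $h=M/2$ and $\nu_1=1$. Choose $t_1$ so that the solution with $\nu=0$ has $V(t_1)>1$ and $y>h$ for $t\geq t_1$. Given $0<\varepsilon<M/4$, choose $t_2>\max(t_0,t_1)$ so that this solution has $y(t_2)>M-\varepsilon$, and so that $Ct_2^{-2}<\varepsilon$ for the constant in (15). For small $\nu$ the same strict inequalities hold up to time $t_2$. After that, (15) gives $y>M-2\varepsilon>h$ for as long as (14) holds. By continuity, (14) holds forever. Thus the solution inflates with $H\geq M-2\varepsilon$, while $H\leq M$ by the maximum principle. This completes the proof of (I).

In 2D no smallness of $\nu$ is needed, because the exponent $p$ in (10) can be brought close to the exponent 2 in (2). Suppose that $m(t_1)\geq m_1>0$. Until (14) is established, all constants, and all times called large, depend only on $A,\nu,m_1,t_1$. Take $p=2+1/\log t$. By $|\alpha|\leq A$ and H\"older's inequality in time, $N_p^p\leq(At)^{p-2}N_2^2\leq CN_2^2$, where $N_2=\int_0^t\sqrt{m'}\,d\tau$. Also $(p-2)^{1-p}\leq C\log t$. So (10) becomes
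\begin{equation}
|E|\leq V+C\log t\,\Big(te^{2L}+\frac{N_2^2}{L^2}\Big),\qquad
\int_{E^c}|\alpha|\,dx\leq Ct^{-2}e^{2L}\log t \tag{16}
\end{equation}
We combine this with $m'\geq(\int_E\alpha\,dx)^2/|E|$ to obtain, in turn, power, stretched exponential and exponential growth.

First take $L=1+\frac14\log(m/m_1)$. Since $m$ increases, $V\leq tm$ and $N_2^2\leq t[m-m(0)]\leq Ctm$. Moreover, $L^2e^{2L}\leq Cm$. At large times (16) therefore gives $|E|\leq Ctm(1+L^{-2}\log t)$ and $\int_E\alpha\,dx\geq m/2$. In terms of $T=\log t$, the resulting lower bound for $m'$ reads
\[
\frac{dT}{dL}\leq C\Big(1+\frac T{L^2}\Big)
\]
The function $L^{-2}$ is integrable on $[1,\infty)$, so Gronwall's inequality gives $T\leq CL$. Hence $m$ grows at least like a positive power of $t$, and $V\geq t^{1+\gamma}$ for some $\gamma>0$ and all large $t$.

Next put $\ell=\log V$ and take $L=\kappa\ell$ with $\kappa=\gamma/(4+4\gamma)$. Then $te^{2L}\leq V^{1-2\kappa}$. Using (16) and $V\leq tm$, we find that from some large time $t_2$ on
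\[
m'\geq my\Big[1-C\frac{\log t}{\ell^2}\Big(1+\frac{N_2^2}V\Big)\Big]
\]
To control $N_2$, introduce
\[
Q=V^{-1/2}\int_{t_2}^tV^{1/2}\frac{m'}m\,d\tau\geq0
\]
The Cauchy--Schwarz inequality and $\int_{t_2}^tmV^{-1/2}d\tau\leq2V^{1/2}$ give $N_2\leq C+\sqrt{2VQ}$. We now use $\ell$ as the independent variable, with $d\ell=y\,dt$. For $Y=\log y$ we have $dY/d\ell=m'/(my)-1$, and so
\begin{equation}
\frac{dY}{d\ell}\geq-C_1\frac{\log t}{\ell^2}(1+Q),\qquad
\frac{dQ}{d\ell}=1+\frac{dY}{d\ell}-\frac Q2 \tag{17}
\end{equation}
with a constant $C_1$. Let $\theta(\ell)$ be any smooth nonincreasing function with $2C_1\ell^{-2}\log t\leq\theta\leq1$ at large times. By (17),
\[
\frac d{d\ell}(Y-\theta Q)\geq(1-\theta)\frac{dY}{d\ell}-\theta+\frac{\theta Q}2\geq-\frac32\theta
\]
At the starting time $Q\leq C$ and $y\geq1/t$. Since $Q\geq0$, integration gives
\begin{equation}
y\geq c\exp\Big(-\frac32\int^\ell\theta(r)\,dr\Big) \tag{18}
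\end{equation}

We apply (18) twice. Since $\log t\leq\ell$, we may take $\theta=2C_1/\ell$. This gives $y\geq c\ell^{-3C_1}$, and integration of $dt=d\ell/y$ gives $t\leq C\ell^{3C_1+1}$. Thus $\log t\leq C\log\ell$, and we may now take $\theta=C\ell^{-2}\log\ell$. This function is integrable at infinity, so $y\geq h>0$ at all large times. Hence (14) holds from some time on, and the solution inflates. We note for later use that the lower bound $H\geq h$ depends only on $A,\nu,m_1,t_1$.

For the other alternative in (II) we need a bound which holds for all 2D solutions with $\nu>0$:
\begin{equation}
\|\alpha(t)\|_\infty\leq\frac{C\sqrt\delta\,e^{C\delta}}{t-\tau},\qquad \delta=m(t)-m(\tau),\qquad 0\leq\tau<t \tag{19}
\end{equation}
Here $C$ depends only on $\nu$. We follow the method of Nash$^{[10]}$. Let $\mu(r)$ solve $\partial_r\mu=\nu\Delta\mu+\operatorname{div}[\mu\,v(t-r)]$, starting from any smooth compactly supported probability density. Then $\mu$ remains a probability density, and $\int\alpha(t-r)\mu(r)\,dx$ does not depend on $r$. The planar inequalities $\|\mu\|_4^2\leq C\|\mu\|_2\|\nabla\mu\|_2$ and $\|\mu\|_2^2\leq C\|\mu\|_1\|\nabla\mu\|_2$ give
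\[
\frac d{dr}\|\mu\|_2^2=\int\alpha\mu^2dx-2\nu\|\nabla\mu\|_2^2\leq C\|\alpha(t-r)\|_2^2\|\mu\|_2^2-c\|\mu\|_2^4
\]
By (2), it follows that $\|\mu(r)\|_2^2\leq Ce^{C\delta}/r$ for $r\leq t-\tau$. Therefore
\[
r\Big(\int\alpha(t)\mu(0)\,dx\Big)^2\leq Ce^{C\delta}\|\alpha(t-r)\|_2^2
\]
Integration over $r$ proves (19). If $m$ never becomes positive, it has a finite limit, and (19) with $\tau=t/2$ gives $\|\alpha\|_\infty=o(1/t)$.

It remains to derive (5). Replacing $\alpha(t,x)$ by $\nu^{-1}\alpha(t/\nu,x)$, we get unit diffusivity and the initial intensity $\varepsilon\alpha_0$ with $\varepsilon=1/\nu$. This divides $H$ by $\nu$, which is within the error in (5). We use the scaling variables familiar from vortex dynamics$^{[11]}$: $T=\log(1+t)$, $\xi=x/\sqrt{1+t}$ and $w=(1+t)\alpha$. Then
\[
\partial_Tw=\Delta w+\tfrac12\xi\cdot\nabla w+w-\tilde v\cdot\nabla w
\]
where $\tilde v$ is the velocity induced by $w$. Write $w=m\Gamma+f$ with $\Gamma=e^{-|\xi|^2/4}/(4\pi)$, so that $\int f\,d\xi=0$. Put
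\[
\|f\|_*^2=\int f^2\Gamma^{-1}d\xi,\qquad D=\int|\nabla(f/\Gamma)|^2\Gamma\,d\xi
\]
The Gaussian Poincar\'e inequality gives $\|f\|_*^2\leq2D$, and integration by parts gives $\|\nabla f\|_*^2=D+\|f\|_*^2$. Since $\|\tilde v\|_\infty\leq C(\|w\|_1+\|w\|_4)$, both $\|\tilde v\|_\infty$ and $\|\nabla w\|_*$ are at most $C(m+\sqrt D)$. As long as $\|f\|_*$ stays below a small absolute constant, we thus have
\[
\frac d{dT}\|f\|_*^2\leq-2D+C\|f\|_*(m^2+D)\leq-\frac14\|f\|_*^2+Cm^4
\]

Let $T_*$ be the time at which the increasing function $m$ reaches a small constant $m_*$, independent of $\varepsilon$. For small $\varepsilon$, continuity shows that the last inequality holds up to $T_*$. It gives $\|f\|_*\leq Cm(e^{-T/8}+m)$. Because $\int\Gamma^2d\xi=1/(8\pi)$,
\begin{equation}
\frac{dm}{dT}=\int w^2d\xi=m^2\Big[\frac1{8\pi}+O(e^{-T/8}+m)\Big] \tag{20}
\end{equation}
After a bounded time, (20) implies $m\leq C\,d(\log m)/dT$, so $\int_0^{T_*}m\,dT=O(\log\nu)$. Dividing (20) by $m^2$ and integrating, we get
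\[
T_*=\frac{8\pi\nu}{\int\alpha_0\,dx}+O(\log\nu)
\]

On $[T_*-1,T_*]$ the norm $\|w\|_*$ is bounded uniformly in $\varepsilon$. So is $\|w\|_\infty$, by (19), and hence so is $\|\tilde v\|_\infty$. Apply the local $L^2$ to $L^\infty$ estimate for parabolic equations with bounded drift$^{[12]}$ to (1), written in the variables $te^{-T_*}$ and $xe^{-T_*/2}$. It gives $|w(T_*,\xi)|\leq Ce^{-|\xi|}$. By the scale invariance of (1), we can restart the solution from the intensity $w(T_*)$, whose integral is $m_*$. The lower bound noted after (18) and the maximum principle place its rate between two positive constants independent of $\varepsilon$. The rate before this rescaling is $e^{-T_*}$ times as large. This proves (5) and completes (II).

Finally, let $s\geq3$ and $p=s/2$. The H\"older and Sobolev inequalities give
\[
\frac d{dt}\int|\alpha|^pdx\leq\int|\alpha|^{p+1}dx-c\nu\big\|\nabla|\alpha|^{p/2}\big\|_2^2
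\leq(C\|\alpha\|_p-c\nu)\big\|\nabla|\alpha|^{p/2}\big\|_2^2
\]
If $\|\alpha_0\|_p/\nu$ is small, this norm never increases, whereas (3) would force it to infinity. This proves (III).

The special role of two dimensions has an analog in the equation $\partial_t\alpha=\Delta\alpha+\alpha^2$, whose positive planar solutions all blow up$^{[13]}$. Equation (1) has the same quadratic production of total intensity, but the induced flow keeps $\alpha$ bounded and turns the blow-up into exponential expansion. For the question of chaos raised in Ref. 1, statements (I) and (II) show that on the scale of the whole source there is none: the intensity and the velocity approach the simplest symmetric solution. They do not exclude irregular motion of individual particles on smaller scales. For $s\geq3$, we have not classified the solutions at diffusivities between the ranges covered by (I) and (III).\vspace{0.2in}

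\textbf{REFERENCES}\vspace{0.2in}

[1] E. A. Novikov, ``Dynamics of distributed sources'', Phys. Fluids \textbf{15}, L65 (2003); posted on arXiv in January 2005

[2] E. Cozzi, G.-M. Gie and J. P. Kelliher, ``The aggregation equation with Newtonian potential'', arXiv:1608.01348. Equation (1) is their generalized aggregation equation with $\sigma_1=1$, $\sigma_2=0$. They prove global existence and study the limit $\nu\to0$ on finite time intervals.

[3] J. C. Cantero, ``$C^\gamma$ well-posedness of some non-linear transport equations'', arXiv:2103.06755. For $\nu=0$ this gives a unique global solution, H\"older continuous and compactly supported, for initial data of the same class.

[4] A. L. Bertozzi, T. Laurent and F. L\'eger, ``Aggregation and spreading via the Newtonian potential: the dynamics of patch solutions'', Math. Models Methods Appl. Sci. \textbf{22}, 1140005 (2012)

[5] G. Karch and Y. Soga, ``Aggregation--diffusion equations with regular or repulsive interactions: Gaussian and self-similar asymptotics'', arXiv:2609.21456

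[6] G. Crippa and C. De Lellis, ``Estimates and regularity results for the DiPerna--Lions flow'', J. Reine Angew. Math. \textbf{616}, 15 (2008)

[7] L. Caravenna and G. Crippa, ``A directional Lipschitz extension lemma, with applications to uniqueness and Lagrangianity for the continuity equation'', Comm. Partial Differential Equations \textbf{46}, 1488 (2021); E. Bru\`e, M. Colombo and C. De Lellis, ``Positive solutions of transport equations and classical nonuniqueness of characteristic curves'', arXiv:2003.00539

[8] E. Bru\`e and Q.-H. Nguyen, ``Advection diffusion equations with Sobolev velocity field'', arXiv:2003.08198

[9] E. M. Stein, ``Singular Integrals and Differentiability Properties of Functions'' (Princeton University Press, Princeton, 1970)

[10] J. Nash, ``Continuity of solutions of parabolic and elliptic equations'', Amer. J. Math. \textbf{80}, 931 (1958)

[11] Th. Gallay and C. E. Wayne, ``Invariant manifolds and the long-time asymptotics of the Navier--Stokes and vorticity equations on $\mathbb R^2$'', Arch. Ration. Mech. Anal. \textbf{163}, 209 (2002)

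[12] O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, ``Linear and Quasilinear Equations of Parabolic Type'' (American Mathematical Society, Providence, 1968), Ch. III. The estimate bounds a solution at the center of the top of a fixed space-time cylinder by its $L^2$ norm over the cylinder, with a constant depending only on the cylinder and the supremum of the drift.

[13] H. Fujita, ``On the blowing up of solutions of the Cauchy problem for $u_t=\Delta u+u^{1+\alpha}$'', J. Fac. Sci. Univ. Tokyo Sect. I \textbf{13}, 109 (1966); K. Hayakawa, ``On nonexistence of global solutions of some semilinear parabolic differential equations'', Proc. Japan Acad. \textbf{49}, 503 (1973). Exponentially long life spans in the critical case, analogous to (5), were obtained by T.-Y. Lee and W.-M. Ni, Trans. Amer. Math. Soc. \textbf{333}, 365 (1992)

\end{document}
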